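\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dint}{d_\square}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bid}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title[Nash and heat estimates on $G$-manifolds]{Elementary Nash and heat kernel estimates for the $\dbar$-Neumann problem on $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the Nash inequality and the off-diagonal heat kernel estimate of Perez and Stollmann for the $\dbar$-Neumann Laplacian on strongly pseudoconvex $G$-manifolds. Subelliptic regularity theory is replaced by the Bochner--Martinelli formula, applied to the square of a function, and the range of exponents is enlarged. Our Nash inequality contains a lower-order term omitted from the original statement. We show by example that the term is necessary.
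\end{abstract}
\maketitle

\section{Introduction}

This note concerns the two principal results of Perez and Stollmann \cite{PS} on the $\dbar$-Neumann Laplacian of a manifold with a Lie group symmetry. The boundary conditions of this operator are not coercive, and in \cite{PS} the Nash inequality is reached through the regularity theory built to overcome that defect. Our point is that this theory can be dispensed with: Morrey's integration by parts already contains all that is needed. We include proofs of the classical preliminaries, so that the whole argument is in view.

Let $M$ be a complex manifold of dimension $n$ with smooth boundary $bM$, and suppose that $\bar M=M\cup bM$ lies in a complex manifold $\widetilde M$ of the same dimension. A Hermitian metric and a smooth positive measure on $\bar M$ determine the spaces $L^r(M,\Lambda^{p,q})$, with norms $\|\cdot\|_r$. Let $\dbar$ be the maximal operator in $L^2$ and $\dbar^*$ its Hilbert space adjoint. The closed form
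\[
Q(u)=\|\dbar u\|_2^2+\|\dbar^*u\|_2^2,\qquad \dom Q=\dom\dbar\cap\dom\dbar^*\subset L^2(M,\Lambda^{p,q}),
\]
defines the self-adjoint Laplacian $\square$ and the heat semigroup $P_t=e^{-t\square}$.

\medskip

{\bf Main results:} As in \cite{PS}, a \emph{$G$-manifold} is one for which $\bar M\to\bar M/G$ is a principal bundle with compact base, where the Lie group $G$ acts by holomorphic transformations preserving the metric and the measure. In particular the action is proper. The sign $\lesssim$ denotes an inequality up to a constant independent of the form or function being estimated.

\begin{thm}\label{nash}{\rm\bf (Nash inequality)}
Let $M$ be a strongly pseudoconvex $G$-manifold and $q\ge1$. For every real $s\ge n$,
\begin{equation}\label{eqnash}
\|u\|_2^{2+\frac1s}\lesssim\bigl(Q(u)+\|u\|_2^2\bigr)\,\|u\|_1^{\frac1s},
\qquad (u\in\dom Q\cap L^1).
\end{equation}
The summand $\|u\|_2^2$ may be omitted if $0$ is not in the spectrum of $\square$. It may always be omitted for those $u$ with $Q(u)\ge\|u\|_1^2$.
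\end{thm}

In \cite[Thm.\ 1]{PS} the inequality is stated for integers $s>n$, for all $u$, and without that summand. In that form it is false: Prop.\ \ref{example} gives a counterexample with $G$ connected and $M$ a convex domain in $\CC^2$. The proof in \cite{PS} has the bound $\|P_t\|_{1\to2}\lesssim\max(1,t^{-s})$ for $q\ge1$, and uses it as $t^{-s}$ at the time $t=(\|u\|_1^2/Q(u))^{1/(2s+1)}$. This is justified when $Q(u)\ge\|u\|_1^2$. Everything that argument yields is recovered here, and for more exponents; see Remark \ref{compare}.

The second result involves the intrinsic distance between sets,
\[
\dint(A;B)=\sup\Bigl\{\inf_Bw-\sup_Aw\ \Big|\ w\in L^\infty\cap C^\infty(\bar M,\RR),\ |\dbar w|\le1\Bigr\}.
\]
It is \cite[Thm.\ 2]{PS}, and it requires neither the group nor pseudoconvexity.

\begin{thm}\label{off}{\rm\bf (Off-diagonal heat kernel estimate)}
For all $p,q$, all $t>0$, and all measurable $A,B\subset M$,
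\[
\|\bid_BP_t\bid_A\|_{2\to2}\le\exp\left[-\frac{\dint(A;B)^2}{4t}\right].
\]
\end{thm}

The idea behind Theorem \ref{nash} is as follows. For each coefficient $f$ of a form, integration by parts controls $\dbar f$ in $L^2(M)$ and $f$ in $L^2(bM)$. So if $f^2$ is extended by zero, its $\dbar$-derivative is a measure of controlled mass, and $|f|^2$ is dominated by the potential of that measure with kernel $|z|^{1-2n}$. Cutting the kernel at one radius gives the inequality.

By comparison, \cite{PS} starts from the pseudolocal estimates of \cite{FK,E}, which rest on the same integration by parts followed by Kohn's subelliptic $\frac12$-estimate, higher-order commutator estimates and elliptic regularization. It then passes through Sobolev embedding, ultracontractivity and duality. A shorter standard route combines the $\frac12$-estimate with the fractional embedding $H^{1/2}\subset L^{4n/(2n-1)}$, and also reaches $s=n$. We use none of these tools. We do not reprove the $L^\infty$ and Sobolev bounds for $P_t$ that \cite{PS} obtains in addition to its two theorems.

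The work closest to our method is that of Deng, Jiang and Qin \cite[Thm.\ 1.4]{DJQ}, continued in \cite{DHQ}. By estimating the interior and boundary Bochner--Martinelli operators they prove, among other things, that $\|f\|_r\lesssim\|\dbar f\|_2+\|f\|_{L^2(b\Omega)}$ on bounded domains $\Omega$ for $r<4n/(2n-1)$. They combine such inequalities with the Morrey--Kohn formula to improve H\"ormander's estimate. Squaring first makes those operator bounds unnecessary for our purpose. The squaring device comes from Maz'ya's inequality with a boundary term for the full gradient \cite{Ma}, which Daners \cite{Dan1,Dan2} applied to Robin problems and their heat kernels. Splitting at a variable scale follows Nash \cite{N} and Hedberg \cite{He}. The proof of Theorem \ref{off} is, as in \cite{PS}, the method of Gaffney \cite{Ga} and Davies \cite{Dav}; we only shorten the computation. For recent results on heat kernel asymptotics for $\square$, see \cite{HMZ}.

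Section 2 contains the classical facts about the form $Q$. In Section 3 we prove the two theorems and give the counterexample.

\section{The $\dbar$-Neumann problem}

\subsection{The geometry}
Write $M=\{\rho<0\}$, with $\rho$ smooth and $d\rho\ne0$ on $bM$. In holomorphic coordinates put $\partial_j=\partial/\partial z^j$, $\dbar_j=\partial/\partial\bar z^j$, $\rho_j=\partial_j\rho$ and $\rho_{k\bar j}=\dbar_j\rho_k$. Strong pseudoconvexity means that on $bM$
\begin{equation}\label{levi}
\sum\rho_{k\bar j}\,a^k\bar a^j>0\quad\text{whenever}\quad 0\ne a\in\CC^n,\quad \sum\rho_ka^k=0.
\end{equation}
A \emph{patch} is a small coordinate ball $U\subset\widetilde M$, relatively compact in a larger chart, which either has closure in $M$ or is centered on $bM$. In the second case we extend the metric and the measure smoothly across $bM$.

We write $\langle\cdot,\cdot\rangle$ for pointwise inner products and $(\cdot,\cdot)$ for their integrals over $M$. For $\xi\in\Lambda^{0,1}$ let $\iota_\xi$ be the pointwise adjoint of $\xi\wedge{}$. On an orthonormal basis one checks the usual anticommutation relation
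\begin{equation}\label{car}
\langle\xi\wedge u,\eta\wedge v\rangle+\langle\iota_\eta u,\iota_\xi v\rangle=\langle\xi,\eta\rangle\langle u,v\rangle .
\end{equation}

\subsection{Operators and forms}
Put $Du=\dbar u+\dbar^*u$ and $c(\xi)u=\xi\wedge u-\iota_\xi u$. Forms of different degrees are orthogonal, so $Q(u)=\|Du\|_2^2$, and \eqref{car} gives
\begin{equation}\label{iso}
|c(\xi)u|=|\xi|\,|u|.
\end{equation}
If $\phi\in C^\infty(\bar M,\RR)$ and both $\phi$ and $\dbar\phi$ are bounded, then multiplication by $\phi$ preserves $\dom Q$, and
\begin{equation}\label{leibniz}
D(\phi u)=\phi Du+c(\dbar\phi)u .
\end{equation}
For $\dbar$ this is the product rule for distributions. For $\dbar^*$ it follows from
$(\dbar v,\phi u)=(\dbar(\phi v)-\dbar\phi\wedge v,u)=(v,\phi\dbar^*u-\iota_{\dbar\phi}u)$, valid for $v\in\dom\dbar$.

Let $\vartheta$ be the formal adjoint of $\dbar$, and for a patch $U$ let
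\[
\mathcal D(U)=\{u\in C_c^\infty(U\cap\bar M,\Lambda^{p,q})\mid \iota_{\dbar\rho}u=0\text{ on }bM\}.
\]
The following approximation argument is standard, {\it cf.}\ \cite[\S1.2]{H}. It uses Friedrichs' lemma \cite{Fr}: if $J_\epsilon$ is a mollifier in some of the variables, and $T$ is a first-order operator with smooth coefficients that differentiates only in those variables, then $[T,J_\epsilon]v\to0$ in $L^2$ for each compactly supported $v\in L^2$.

\begin{lemma}\label{dense}
If $u\in\dom Q$ has compact support in $U\cap\bar M$, then $(u,\dbar u,\dbar^*u)$ is an $L^2$-limit of triples $(v,\dbar v,\vartheta v)$ with $v\in\mathcal D(U)$.
\end{lemma}

\begin{proof}
In an interior patch, mollify in all variables. In a boundary patch take real coordinates $(x,\rho)$, and express forms in an orthonormal coframe containing $\nu=\dbar\rho/|\dbar\rho|$. Then $\nu\wedge{}$ and $\iota_\nu$ are constant matrices, and
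\[
|\dbar\rho|^{-1}\dbar=\nu\wedge\partial_\rho+T_1,\qquad |\dbar\rho|^{-1}\vartheta=-\iota_\nu\partial_\rho+T_2,
\]
where $T_1,T_2$ differentiate only in $x$. Since $u\in\dom\dbar^*$, the equation $\vartheta u=\dbar^*u$ holds in all of $U$ when $u$ and $\dbar^*u$ are extended by zero. Let $u_\epsilon$ be the mollification of $u$ in $x$. By Friedrichs' lemma, $\dbar u_\epsilon\to\dbar u$ in $L^2(M)$ and $\vartheta u_\epsilon\to\dbar^*u$ in $L^2(U)$.

The $x$-derivatives of $u_\epsilon$ lie in $L^2(M)$, hence so does $c(\nu)\partial_\rho u_\epsilon$. By \eqref{iso}, $u_\epsilon\in H^1(U\cap M)$. As $\vartheta u_\epsilon$ has no singular part on $bM$, the trace of $\iota_\nu u_\epsilon$ is zero. We may therefore approximate the coefficients of $u_\epsilon$ in $H^1$ by smooth functions, using functions vanishing on $bM$ for the terms that contain $\nu$.
\end{proof}

\subsection{The basic estimate}
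Pseudoconvexity enters only through the following computation of Morrey \cite{Mo} and Kohn \cite{K}. In a patch, we let $\partial_j$ and $\dbar_j$ act on the coefficients of a form with respect to $dz^I\wedge d\bar z^J$.

\begin{lemma}\label{basic}{\rm\bf (Basic estimate)}
If $M$ is strongly pseudoconvex and $q\ge1$, then
\[
\sum_j\|\dbar_ju\|_2^2+\int_{bM}|u|^2\lesssim\|\dbar u\|_2^2+\|\vartheta u\|_2^2+\|u\|_2^2,\qquad(u\in\mathcal D(U)).
\]
\end{lemma}

\begin{proof}
Repeated indices are summed. Put
\[
u_j=\iota_{d\bar z^j}u,\qquad v=\partial_ju_j,\qquad N^2=\int_M\langle d\bar z^j,d\bar z^k\rangle\langle\dbar_ju,\dbar_ku\rangle .
\]
Then $v=-\vartheta u+O(|u|)$, the quantity $N^2$ is comparable to $\sum\|\dbar_ju\|_2^2$, and the boundary condition reads $\rho_ju_j=0$. For a suitable smooth positive measure on $bM$, Stokes' theorem gives
\[
(\partial_ka,b)+(a,\dbar_kb)=\int_{bM}\langle\rho_ka,b\rangle+O(\|a\|_2\|b\|_2),
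\]
the error coming from derivatives of the metric and of the measure. Write $\equiv$ for equality up to $O\bigl(\|u\|_2(\|u\|_2+\|v\|_2+N)\bigr)$. Apply \eqref{car} to $\dbar u=d\bar z^j\wedge\dbar_ju$ and integrate by parts twice:
\begin{align*}
\|\dbar u\|_2^2-N^2\equiv-(\dbar_ju_k,\dbar_ku_j)
&\equiv(\dbar_jv,u_j)-\int_{bM}\langle\rho_k\dbar_ju_k,u_j\rangle\\
&\equiv-\|v\|_2^2-\int_{bM}\langle\rho_k\dbar_ju_k,u_j\rangle .
\end{align*}
The second integration has no boundary term because $\rho_ju_j=0$ on $bM$. For the same reason $\rho_ku_k=\rho h$ with $h$ smooth. Applying $\dbar_j$ to this equation and pairing with $u_j$, we find on $bM$
\[
\rho_{k\bar j}\langle u_k,u_j\rangle+\langle\rho_k\dbar_ju_k,u_j\rangle=\langle h,\rho_ju_j\rangle=0 .
\]
Thus
\[
N^2+\int_{bM}\rho_{k\bar j}\langle u_k,u_j\rangle\equiv\|\dbar u\|_2^2+\|v\|_2^2 .
\]
Apply \eqref{levi} to each component of $(u_1,\dots,u_n)$ in an orthonormal basis of $\Lambda^{p,q-1}$. It shows that the boundary integrand is $\gtrsim\sum|u_j|^2$, which is $\gtrsim|u|^2$ since $q\ge1$. The errors are absorbed using $\|u\|_2N\le\epsilon N^2+\epsilon^{-1}\|u\|_2^2$.
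\end{proof}

\section{Nash inequalities and heat kernel estimates}

\subsection{The Nash inequality}
The next lemma takes the place of the regularity theory. It concerns scalar functions on a patch, and its norms and measures are Euclidean.

\begin{lemma}\label{scalar}
For $f\in C_c^\infty(U\cap\bar M)$ and $t>0$ we have, with a constant depending only on $n$,
\[
\|f\|_2^2\lesssim t\Bigl(\|f\|_2\|\dbar f\|_2+\int_{bM}|f|^2\,dS\Bigr)+t^{-2n}\|f\|_1^2 .
\]
\end{lemma}

\begin{proof}
Let $F$ be $f^2$ on $U\cap M$ and zero elsewhere in $\CC^n$. By Stokes' theorem each $\dbar_jF$ is a measure, dominated by a constant times $|f||\dbar f|\,dV|_M+|f|^2dS|_{bM}$. If $\Gamma$ is the fundamental solution of $\Delta=4\sum\partial_j\dbar_j$, then $F=4\sum\partial_j\Gamma*\dbar_jF$. This is the Bochner--Martinelli formula. Since $|\nabla\Gamma(z)|\lesssim|z|^{1-2n}$, it gives
\[
|f(z)|^2\le\int|z-\zeta|^{1-2n}\,d\sigma(\zeta)\qquad\text{a.e.,}
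\]
for a positive measure $\sigma$ of mass $m\lesssim\|f\|_2\|\dbar f\|_2+\int_{bM}|f|^2dS$.

Let $a(z)$ be the part of this integral over $|z-\zeta|<t$. By Fubini's theorem, $\|a\|_1\lesssim tm$. The remaining part is at most $b^2$, where $b=(tm)^{1/2}t^{-n}$. It follows that
\[
|f|^2\le a+b|f|,
\]
trivially where $|f|\le b$, and from $|f|^2\le a+b^2$ elsewhere. Integrating,
\[
\|f\|_2^2\lesssim tm+(tm)^{1/2}t^{-n}\|f\|_1\lesssim tm+t^{-2n}\|f\|_1^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nash}}]
Put $E(u)=Q(u)+\|u\|_2^2$. We claim that for some $C\ge1$ and all $u\in\dom Q\cap L^1$,
\begin{equation}\label{additive}
\|u\|_2^2\le C\bigl(tE(u)+t^{-2n}\|u\|_1^2\bigr),\qquad(t>0).
\end{equation}
For $u\in\mathcal D(U)$, with $\vartheta$ in place of $\dbar^*$, this is Lemma \ref{scalar} applied to each coefficient, followed by Lemma \ref{basic}. By Lemma \ref{dense} it extends to every $u\in\dom Q$ compactly supported in $U\cap\bar M$, since on a patch $L^2$-convergence implies $L^1$-convergence.

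To remove the support condition we average over $G$ with a left Haar measure, as is customary for proper actions. For $\phi\in C_c(\bar M)$ put $\phi^g(x)=\phi(g^{-1}x)$. The function $\int_G\phi^g\,dg$ is continuous and invariant, hence bounded. If $\phi\ge0$ and $\{\phi>0\}$ meets every orbit, it also has a positive minimum. Choose finitely many $\chi_i\in C_c^\infty(\bar M,[0,1])$, each supported in a patch, such that $\{\sum\chi_i^2>0\}$ meets every orbit. Taking for $\phi$ the functions $\sum\chi_i^2$, $\sum|\dbar\chi_i|^2$ and $\sum\chi_i$, and using \eqref{iso} and \eqref{leibniz}, we get
\begin{gather*}
\|u\|_2^2\lesssim\sum_i\int_G\|\chi_i^gu\|_2^2\,dg,\qquad \sum_i\int_GE(\chi_i^gu)\,dg\lesssim E(u),\\
\sum_i\int_G\|\chi_i^gu\|_1^2\,dg\le\|u\|_1\sum_i\int_G\|\chi_i^gu\|_1\,dg\lesssim\|u\|_1^2 .
\end{gather*}
By invariance, \eqref{additive} holds for all the forms $\chi_i^gu$ with a single constant. Summing over $i$ and integrating over $G$ proves the claim.

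For $u\ne0$ take $t=\|u\|_2^2/(2CE(u))$ in \eqref{additive}. As $t\le1$ and $s\ge n$, we obtain $\|u\|_2^2\le2Ct^{-2s}\|u\|_1^2$. Thus $t\|u\|_2^{1/s}\lesssim\|u\|_1^{1/s}$, which is \eqref{eqnash}.

The last two assertions follow once $\|u\|_2^2\lesssim Q(u)$. If $0$ is not in the spectrum of $\square$, this is the spectral theorem. If $Q(u)\ge\|u\|_1^2$, it is \eqref{additive} with $t=1/(2C)$.
\end{proof}

\begin{rem}\label{compare}
Before $t$ is chosen, the argument of \cite{PS} establishes
\[
\|u\|_2^2\le2tQ(u)+C'\max(1,t^{-2s})\|u\|_1^2,\qquad(t>0),
\]
for integers $s>n$. This follows for all $s\ge n$ from \eqref{additive}, on replacing $t$ there by $\min(t,\frac12)/C$.
\end{rem}

\subsection{Off-diagonal estimates}
Here only \eqref{iso} and \eqref{leibniz} are needed.

\begin{proof}[\textbf{Proof of Theorem \ref{off}}]
We may assume that $A$ and $B$ are nonempty. Let $w$ be as in the definition of $\dint(A;B)$, normalized by $\sup_Aw=0$, and put $d=\inf_Bw$. Since the zero function is admissible, it suffices to consider $d\ge0$. Let $\delta\ge0$, $\phi=e^{\delta w}$, and $u=P_t\bid_A\alpha$ with $\alpha\in L^2$. For $t>0$ we have $u\in\dom\square$ and
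\[
\frac12\frac{d}{dt}\|\phi u\|_2^2=-\operatorname{Re}\,(Du,D(\phi^2u))
=\|c(\dbar\phi)u\|_2^2-\|D(\phi u)\|_2^2\le\delta^2\|\phi u\|_2^2 .
\]
Consequently
\[
e^{\delta d}\|\bid_Bu\|_2\le\|\phi u\|_2\le e^{\delta^2t}\|\phi\bid_A\alpha\|_2\le e^{\delta^2t}\|\alpha\|_2 .
\]
Take $\delta=d/(2t)$, and then the supremum of $d$ over $w$.
\end{proof}

\begin{rem}
In \cite[Cor.\ 3.11]{PS} the two parts of $c(\dbar w)u$ are estimated separately, which costs a factor $2$. The equality \eqref{iso} avoids this loss, as is needed for the constant $4$ in the exponent.
\end{rem}

\subsection{Necessity of the lower-order term}
The proofs above do not depend on this subsection.

\begin{prop}\label{example}
There is a strongly pseudoconvex $G$-manifold with $G$ connected on which, for every $s>0$, the inequality $\|u\|_2^{2+1/s}\lesssim Q(u)\|u\|_1^{1/s}$ fails for $(0,1)$-forms.
\end{prop}

\begin{proof}
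Write $z=x+iy$, and let
\[
M=\{(z,w)\in\CC^2\mid |w|<y\}\subset\widetilde M=\{y>0\}.
\]
Let $G$ consist of the maps $(z,w)\mapsto(az+b,aw)$ with $a>0$ and $b\in\RR$. The coordinates $z$ and $\zeta=w/y$ identify $\bar M$ with $G\times\{|\zeta|\le1\}$. The Levi form of $|w|-y$ is $|dw|^2/(4|w|)$, and $dw$ does not vanish on nonzero complex tangent vectors to $bM$. So $M$ is strongly pseudoconvex. Declare the invariant forms $dz/y$ and $(dw+i\zeta\,dz)/y$ orthonormal. Up to a constant the volume is $dA(z)\,dV(\zeta)$, where $dA=y^{-2}dx\,dy$ is hyperbolic area, and we use this measure. In the coordinates $(z,\zeta)$, with $\theta=\arg\zeta$, the chain rule gives for functions $v$
\[
\langle\dbar v,d\bar z\rangle=y^2\Bigl(\frac{\partial v}{\partial\bar z}-\frac1{2y}\frac{\partial v}{\partial\theta}\Bigr).
\]
Let $u=f(z)\,d\bar z$ with $f\in C_c^\infty(\{y>0\})$, so that $\dbar u=0$. If $\kappa$ is a smooth function of $|\zeta|^2$ vanishing near $bM$, integration by parts gives $\dbar^*(\kappa u)=-\kappa y^2f_z$. Let $\kappa$ increase to $1$. Since $\dbar^*$ is closed, $u\in\dom Q$ and $\dbar^*u=-y^2f_z$.

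Let $r$ be the hyperbolic distance from $z$ to $i$. The circle of radius $r$ has length $2\pi\sinh r$, and
\[
h:=\frac{y}{|z+i|^2}=\frac1{4\cosh^2(r/2)}\le e^{-r}.
\]
For $R\ge1$ take $f=\eta\,(\bar z-i)^{-2}$, where $0\le\eta\le1$ is smooth, equals $1$ for $r\le R$, vanishes for $r\ge R+1$, and satisfies $y|\eta_z|\le1$. Then, uniformly in $R$,
\begin{gather*}
\|u\|_2^2=\pi\int\eta^2h^2\,dA\gtrsim1,\qquad \|u\|_1=\pi\int\eta h\,dA\lesssim R,\\
Q(u)=\pi\int y^2|\eta_z|^2h^2\,dA\lesssim e^{-R}.
\end{gather*}
Now let $R\to\infty$.
\end{proof}

\begin{rem}
The failure is not confined to $p=0$. Let $G$ be trivial and let $M$ be the unit ball of $\CC^2$ blown up at the origin, with exceptional curve $Z$. Let $\omega$ be the pull-back of the Fubini--Study form under $M\to Z$. By the Poincar\'e--Lelong formula there is a smooth closed $(1,1)$-form $\psi$, compactly supported in $M$, with $\int_M\omega\wedge\psi=\int_Z\omega\ne0$. Hence $\omega$ is not in the closure of the range of $\dbar$. Its component orthogonal to that range is a nonzero integrable $(1,1)$-form $u$ with $Q(u)=0$.
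\end{rem}

\end{document}
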